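\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lo}[1]{\textsf{#1}}
\newcommand{\rt}{\langle\rangle}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\acc}{\triangleleft}
\newcommand{\fC}{\mathbf{C}}
\newcommand{\fV}{\mathbf{V}}
\newcommand{\ftwo}{\mathbf{2}}

\title{The Exact Range of Natural Deduction with Positions\\ for Normal Modal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quotation}
\small\noindent{\sc Abstract:}
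Martini, Masini and Zorzi gave natural deduction systems for six modal logics between \lo{K} and \lo{S4}, and proved weak normalization for their intuitionistic versions. In these systems formulas carry positions, and a side condition on two rules selects the logic. We determine exactly how far the method extends. A consistent normal modal logic has a system of this kind if and only if it is determined by a class of frames defined by strict Horn sentences, with arbitrary quantifier prefixes. For extensions of \lo{D}, this is the same as being determined by a class closed under direct products. Every such logic has a system whose classical and intuitionistic versions, in the full language, are strongly normalizing and confluent and have the subformula property. Exactly six consistent extensions of \lo{S4} have a system. Exactly three, namely \lo{S4}, \lo{S4.2} and \lo{S5}, have one in which distinct positions are never identified.
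\end{quotation}

\section{Introduction}

In natural deduction, a connective should be governed by its introduction and elimination rules alone. Martini, Masini and Zorzi~\cite{MMZ21} achieved this for the modalities of \lo{K}, \lo{D}, \lo{T}, \lo{K4}, \lo{D4} and \lo{S4} by attaching a \emph{position} to each formula. Their rules for $\Box$ and $\Diamond$ have the shape of quantifier rules, and there are no rules for an accessibility relation. One passes from one logic to another by changing a constraint on the positions in $\Box E$ and $\Diamond I$. Their main theorem states that every derivation in the six intuitionistic systems reduces to some normal form.

Two questions follow. Which logics can be presented in this way? And do the resulting systems, classical ones included, have all the normalization properties of first-order natural deduction? This paper answers both.

\subsubsection*{The results in brief}
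We formalize the method by the notion of a \emph{position system}. The rules are those of~\cite{MMZ21}, while the positions and the constraint are arbitrary. A system may also identify some positions; it is \emph{plain} if it never does, as in~\cite{MMZ21}. Call a logic \emph{Horn-determined} if it is the logic of the frames satisfying some set of strict Horn sentences, not necessarily universal. We prove the following.
\begin{itemize}
\item[--] A consistent normal logic has a sound and complete position system if and only if it is Horn-determined. Plain systems correspond to Horn sentences without equality (Theorem~\ref{thm:range}).
\item[--] The system can always be chosen so that its classical and intuitionistic versions are strongly normalizing and confluent and have the subformula property, with all of $\bot,\land,\lor,\to,\Box,\Diamond$ primitive (Theorems~\ref{thm:norm} and~\ref{thm:sub}).
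\item[--] The consistent extensions of \lo{S4} that have a position system are \lo{S4}, \lo{S4.1}, \lo{S4.2}, \lo{S4.2.1}, \lo{S5} and \lo{Triv}. Only \lo{S4}, \lo{S4.2} and \lo{S5} have a plain one (Theorem~\ref{thm:S4}).
\end{itemize}
Thus the method covers the fifteen logics of the modal cube and every logic axiomatized by Scott--Lemmon schemas $\Diamond^k\Box^lA\to\Box^m\Diamond^nA$. No choice of positions makes it work for \lo{S4.3}, \lo{Grz} or \lo{GL}, even if normalization is given up.

\subsubsection*{Earlier work}
Positions descend from the levels of Masini's 2-sequents~\cite{Mas92} and are related to Fitting's prefixes~\cite{Fit72}. Baratella and Masini~\cite{BM03} proved strong normalization for one intuitionistic calculus with positions and induction. After~\cite{MMZ21}, separate calculi were designed for \lo{S5}~\cite{GMZ23} and \lo{S4.2}~\cite{MMZ24}.

Large families of logics have been treated in other formats. Simpson~\cite{Sim94} proved strong normalization and confluence for intuitionistic labelled systems over all geometric theories, using extra rules for the accessibility relation. Basin, Matthews and Vigan\`o~\cite{BMV97} combined a labelled base system with relational rules given by Horn clauses with Skolem functions. Nested sequent calculi absorb path conditions into side conditions of the modal rules; see~\cite{Lyo25,LO26} for recent forms. Our positive results build on these ideas. Limitative theorems are known for certain rule formats, for instance for hypersequents~\cite{Lel16}, but we know of no earlier form of Theorems~\ref{thm:range} and~\ref{thm:S4}.

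\subsubsection*{Plan of the paper}
Section~\ref{sec:prel} fixes terminology. Section~\ref{sec:systems} defines position systems and a special class of them, the Horn systems. Sections~\ref{sec:sem} and~\ref{sec:norm} prove completeness and normalization for Horn systems. Section~\ref{sec:range} shows that other position systems yield no further logics, and Section~\ref{sec:S4} classifies the extensions of \lo{S4}. We close with a comparison with labelled systems.

\section{Preliminary Notions}\label{sec:prel}

\subsection{Modal languages and logics}
Modal formulas are built from countably many proposition symbols by $\bot,\land,\lor,\to,\Box,\Diamond$. We write $\neg A$ for $A\to\bot$. A \emph{normal logic} contains the classical tautologies and the schemas $\Box(A\to B)\to(\Box A\to\Box B)$ and $\Diamond A\leftrightarrow\neg\Box\neg A$, and is closed under modus ponens, necessitation and substitution. The least one is \lo{K}, and \lo{D} is $\lo{K}+\Diamond\top$.

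A \emph{frame} is a non-empty set with a binary relation $R$. It is an \emph{$L$-frame} if it validates $L$. A class of frames \emph{determines} the logic of the formulas valid in all its members. A \emph{p-morphism} is a map $\pi$ that preserves $R$ and satisfies the \emph{back condition}: if $\pi(s)Rt$, then $t=\pi(s')$ for some $s'$ with $sRs'$. Validity passes to generated subframes and to p-morphic images.

For consistent $L$, the \emph{canonical frame} $\F_L$ consists of the maximal $L$-consistent sets, with $uRw$ iff $\{A:\Box A\in u\}\subseteq w$. It is a generated subframe of $\F_{\lo K}$. Under the canonical valuation, $A$ is true at $u$ iff $A\in u$. See~\cite{CZ97} for these facts.

\subsection{Horn formulas and products}
A \emph{Horn formula} is a first-order formula obtained from atoms and $\top$ by $\land$, $\forall$, $\exists$ and implications with an atomic antecedent. Equations count as atoms, and $\bot$ does not. Up to equivalence, these are the formulas usually called \emph{strict} Horn formulas.

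A \emph{clause} is the universal closure of a formula $a_1\land\dots\land a_n\to a_0$, with $n\ge0$ and all $a_i$ atomic. Skolemization turns a set $H$ of Horn sentences into a set $T$ of clauses such that the models of $H$ are exactly the reducts of the models of $T$. It introduces no equations.

\begin{definition}[Horn-determined logics]
A logic is \emph{Horn-determined} if it is determined by the class of all frames satisfying some set of Horn sentences in the language $\{R,=\}$.
\end{definition}

For instance, any set of Scott--Lemmon schemas axiomatizes the logic determined by the corresponding sentences $\forall vww'\,(vR^kw\land vR^mw'\to\exists z\,(wR^lz\land w'R^nz))$; see~\cite{CZ97}. These are equivalent to Horn sentences.

In a \emph{direct product} of frames, $R$ holds coordinatewise. Given a filter $D$ on the index set, the \emph{reduced product} identifies $f$ and $g$ when $\{i:f(i)=g(i)\}\in D$, and relates them when $\{i:f(i)Rg(i)\}\in D$. We allow the improper filter and the empty index set, both of which give one reflexive point. A reduced product of reduced products of frames from a class is isomorphic to a reduced product of frames from that class.

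We use two classical theorems; see~\cite[Chapter 6]{CK90}.
\begin{itemize}
\item[--] \emph{Keisler--Galvin}~\cite{Kei65,Gal70}: a first-order sentence is preserved under reduced products iff it is equivalent to a Horn sentence. (The usual statement has proper filters and non-strict Horn sentences. A prenex Horn sentence is strict exactly when it holds in the reflexive point.)
\item[--] \emph{Keisler--Shelah}: elementarily equivalent structures have isomorphic ultrapowers.
\end{itemize}

\section{Natural Deduction Systems}\label{sec:systems}

\subsection{Position systems}
Read upwards, the rules $\Box I$ and $\Diamond E$ introduce a fresh position. A \emph{scope} records which positions have been introduced at a given point of a derivation.

\begin{definition}[Position system]\label{def:system}
A \emph{position system} $\Sy$ consists of a set of \emph{scopes}, with an initial scope $\varnothing$, and of the following data for every scope $\Delta$:
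\begin{enumerate}
\item a set $P_\Delta$ of \emph{positions}, containing a fixed \emph{root} $\rt$;
\item an equivalence relation $\approx_\Delta$ on $P_\Delta$;
\item a binary relation $\acc_\Delta$ on $P_\Delta$, the \emph{constraint}, invariant under $\approx_\Delta$;
\item for each $\alpha\in P_\Delta$, a non-empty set of \emph{openings} of $\alpha$. An opening is a pair $(\Delta',\xi)$, where $\Delta'$ is a scope, $P_\Delta\subseteq P_{\Delta'}$, ${\approx_\Delta}\subseteq{\approx_{\Delta'}}$, $\xi\in P_{\Delta'}\setminus P_\Delta$ and $\alpha\acc_{\Delta'}\xi$.
\end{enumerate}
The system is \emph{plain} if every $\approx_\Delta$ is the identity.
\end{definition}

Positions may be numbers, sets, sequences or terms. The constraint need not be effective, or stable under renaming or substitution.

\subsection{Logical rules}
A \emph{judgement} has the form $\Gamma\vdash_\Delta A^\alpha$, where $\Gamma$ is a finite set of \emph{p-formulas} $B^\beta$ and all positions belong to $P_\Delta$. The superscript applies to the whole formula. Judgements that differ only by $\approx_\Delta$-equivalent positions are identified.

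The axioms are $\Gamma,A^\alpha\vdash_\Delta A^\alpha$. The rules $\land I$, $\land E$, $\lor I$, ${\to}I$ and ${\to}E$ are the usual ones, in one scope and with all active formulas at one position. The other rules are:
\[
\frac{\Gamma\vdash_\Delta (A\lor B)^\alpha\quad \Gamma,A^\alpha\vdash_\Delta C^\gamma\quad \Gamma,B^\alpha\vdash_\Delta C^\gamma}{\Gamma\vdash_\Delta C^\gamma}\,(\lor E)
\]
\[
\frac{\Gamma\vdash_\Delta\bot^\beta}{\Gamma\vdash_\Delta A^\alpha}\,(\bot_i)
\qquad
\frac{\Gamma,\neg A^\alpha\vdash_\Delta\bot^\beta}{\Gamma\vdash_\Delta A^\alpha}\,(\bot_c)
\]
\[
\frac{\Gamma\vdash_{\Delta'}A^\xi}{\Gamma\vdash_\Delta\Box A^\alpha}\,(\Box I)
\qquad
\frac{\Gamma\vdash_\Delta\Box A^\alpha}{\Gamma\vdash_\Delta A^\beta}\,(\Box E)
\]
\[
\frac{\Gamma\vdash_\Delta A^\beta}{\Gamma\vdash_\Delta\Diamond A^\alpha}\,(\Diamond I)
\qquad
\frac{\Gamma\vdash_\Delta\Diamond A^\alpha\quad\Gamma,A^\xi\vdash_{\Delta'}C^\gamma}{\Gamma\vdash_\Delta C^\gamma}\,(\Diamond E)
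\]
In $\Box E$ and $\Diamond I$ we require $\alpha\acc_\Delta\beta$. In $\Box I$ and $\Diamond E$, the pair $(\Delta',\xi)$ is an opening of $\alpha$. The position $\xi$ is fresh because the conclusion is a judgement in the scope $\Delta$.

These rules form the classical calculus $\N_\Sy$. The intuitionistic calculus $\N^i_\Sy$ omits $\bot_c$. We put
\[
\Th(\Sy)=\{A:\ \vdash_\varnothing A^{\rt}\text{ in }\N_\Sy\},
\]
and say that $L$ \emph{has the position system} $\Sy$ if $L=\Th(\Sy)$.

In both calculi, assumptions over $P_\Delta$ can be added to a derivable judgement. Cut is also available: from $\Gamma\vdash_\Delta A^\alpha$ and $\Gamma,A^\alpha\vdash_\Delta C^\gamma$, the rules $\lor I$ and $\lor E$ give $\Gamma\vdash_\Delta C^\gamma$.

\begin{remark}
The calculi of~\cite{MMZ21}, whose positions are sequences of tokens, are instances of plain systems. Reserve an infinite and co-infinite set of tokens for $\Box I$ and $\Diamond E$. A scope $\Delta$ is a finite set of sequences ending in a reserved token, and $P_\Delta$ consists of the sequences all of whose prefixes of that kind lie in $\Delta$. The openings of $\alpha$ are the pairs $(\Delta\cup\{\alpha x\},\alpha x)$ with $x$ reserved and $\alpha x\notin\Delta$. Put $\alpha\acc_\Delta\alpha\beta$ if $\beta$ has a length allowed by the logic (at most $1$ for \lo{T}). For \lo{K} and \lo{K4} require also $\alpha\beta\in\Delta$, which takes the place of the existence assumption $\mathbf E(\alpha\beta)$. Renaming the fresh positions shows that the two formulations have the same theorems.
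\end{remark}

\begin{lemma}\label{lem:K}
In any $\N_\Sy$, we have $\vdash_\Delta A^\alpha$ for all $A\in\lo K$, all scopes $\Delta$ and all $\alpha\in P_\Delta$.
\end{lemma}
\begin{proof}
Use induction on a Hilbert proof from axiom schemas, for all $\Delta$ and $\alpha$ at once. Tautologies and modus ponens are immediate. Fix an opening $(\Delta',\xi)$ of $\alpha$. Necessitation follows from the induction hypothesis at $\xi$ and $\Box I$. From $\Box(A\to B)^\alpha$ and $\Box A^\alpha$ we get $B^\xi$, hence $\Box B^\alpha$. From $\Box\neg A^\alpha$ and $A^\xi$ we get $\bot^\alpha$, so $\Diamond E$ yields $\Diamond A\to\neg\Box\neg A$. From $\neg\Diamond A^\alpha$ and $A^\xi$ we get $\bot^\xi$ by $\Diamond I$, ${\to}E$ and $\bot_i$. Thus $\neg\Diamond A^\alpha$ yields $\Box\neg A^\alpha$, and $\bot_c$ gives the converse implication.
\end{proof}

\subsection{Horn systems}
Fix a countable first-order language with $R$, $=$, a constant $\rt$, and possibly other function symbols. Fix also a countably infinite set of free variables, called \emph{tokens}. Let $T$ be a set of clauses.

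A \emph{declaration} $\alpha x$ is a pair of a term $\alpha$ and a token $x$; it \emph{declares} $x$. For a set $\Delta$ of declarations, put $\Delta^R=\{\alpha Rx:\alpha x\in\Delta\}$. A term is \emph{over} $\Delta$ if all its tokens are declared in $\Delta$. For such terms define
\[
\alpha\acc_\Delta\beta\iff T\cup\Delta^R\models\alpha R\beta,
\qquad
\alpha\approx_\Delta\beta\iff T\cup\Delta^R\models\alpha=\beta,
\]
where tokens are treated as constants. Let $P_\Delta$ be the set of terms over $\Delta$ that can be reached from $\rt$ by finitely many steps of $\acc_\Delta$ and $\approx_\Delta$.

\begin{definition}[Horn system]
The \emph{Horn system} $\Sy_T$ has the positions and relations just defined. Its scopes and openings are generated as follows. The empty set is a scope. If $\Delta$ is a scope, $\alpha\in P_\Delta$ and $x$ is not declared in $\Delta$, then $\Delta\cup\{\alpha x\}$ is a scope and $(\Delta\cup\{\alpha x\},x)$ is an opening of $\alpha$.
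\end{definition}

If $T$ has no equations, then $\Sy_T$ is plain, because the term algebra with the universal relation satisfies $T\cup\Delta^R$.

To recover the usual notation, recursively write each token $x$ as its declaration $\alpha x$, and count $\alpha$ as a subterm of $\alpha x$. Here are some examples.
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
\textbf{logic}&\textbf{clauses}&\textbf{constraint $\alpha\acc\beta$}\\\hline
\lo{K}&none&$\beta=\alpha x$\\
\lo{D}&$vR\,d(v)$&$\beta=\alpha x$ or $\beta=d(\alpha)$\\
\lo{KB}&symmetry&$\beta=\alpha x$ or $\alpha=\beta x$\\
\lo{K4}&transitivity&$\alpha$ is a proper prefix of $\beta$\\
\lo{S4}&preorder&$\alpha$ is a prefix of $\beta$\\
\lo{S4.2}&preorder, $vR(v\sqcup w)$, $wR(v\sqcup w)$&$\alpha$ is a subterm of $\beta$\\
\lo{S5}&equivalence&always holds\\\hline
\end{tabular}
\end{center}

\begin{lemma}[substitution]\label{lem:subst}
Let $\Delta,\Delta'$ be scopes of $\Sy_T$. Let $\theta$ replace the tokens declared in $\Delta$ by terms over $\Delta'$, so that $\theta\alpha\acc_{\Delta'}\theta x$ for all $\alpha x\in\Delta$. Then, up to renaming of fresh tokens, $\theta$ transforms a derivation of $\Gamma\vdash_\Delta A^\gamma$ into a derivation of $\theta\Gamma\vdash_{\Delta'}A^{\theta\gamma}$ with the same rules.
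\end{lemma}
\begin{proof}
The set $T$ consists of sentences, and $T\cup\Delta'^R\models\theta(\Delta^R)$. Hence $\theta$ preserves $\acc$ and $\approx$, and so it maps $P_\Delta$ into $P_{\Delta'}$. Now use induction on the derivation. At an opening with declaration $\alpha x$, choose $y$ undeclared in $\Delta'$, add $(\theta\alpha)y$ to $\Delta'$, and put $\theta x=y$.
\end{proof}

Two cases will be used. A scope can be enlarged. And if $\alpha\acc_\Delta\beta$, then $[\beta/x]$ takes derivations in $\Delta\cup\{\alpha x\}$ to derivations in $\Delta$.

\section{Semantics}\label{sec:sem}

Fix a Horn system $\Sy_T$ and one of its two calculi. The \emph{standard translation} $A^*(\alpha)$ sends proposition symbols to unary predicates, commutes with the propositional connectives, and has
\[
(\Box A)^*(\alpha)=\forall v\,(\alpha Rv\to A^*(v)),\qquad
(\Diamond A)^*(\alpha)=\exists v\,(\alpha Rv\land A^*(v)).
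\]
We prove completeness by a Henkin construction, as is usual for labelled systems.

A \emph{limit scope} is a set $\Delta$ of declarations that leaves infinitely many tokens undeclared, and each of whose finite subsets is contained in a scope $\Delta_0\subseteq\Delta$. Define $P_\Delta$, $\acc_\Delta$ and $\approx_\Delta$ as the unions over these scopes. For possibly infinite $\Gamma$, let $\Gamma\vdash_\Delta A^\alpha$ mean that this holds for a finite subset of $\Gamma$ and a scope contained in $\Delta$. Since scopes can be enlarged, all the rules remain valid for such judgements.

\begin{definition}[Saturated pair]
Let $\Delta$ be a limit scope and $\Phi$ a set of p-formulas over $P_\Delta$. The pair $(\Delta,\Phi)$ is \emph{saturated} if:
\begin{enumerate}
\item $\Phi$ is closed under $\vdash_\Delta$ and contains no $\bot^\alpha$;
\item if $(A\lor B)^\alpha\in\Phi$, then $A^\alpha\in\Phi$ or $B^\alpha\in\Phi$;
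\item if $\Diamond A^\alpha\in\Phi$, then $A^\beta\in\Phi$ for some $\beta$ with $\alpha\acc_\Delta\beta$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:sat}
If $\Delta$ is a limit scope and $\Gamma\nvdash_\Delta C^\gamma$, there is a saturated pair $(\Delta',\Phi)$ with $\Delta\subseteq\Delta'$, $\Gamma\subseteq\Phi$ and $C^\gamma\notin\Phi$.
\end{lemma}
\begin{proof}
Split the undeclared tokens into two infinite sets, and take new tokens only from the first. List all expressions $B^\beta$, with $\beta$ a term, so that each appears infinitely often. Starting from $(\Delta,\Gamma)$, go through the list.

If the current item is a derivable p-formula $(B_1\lor B_2)^\beta$, add an assumption $B_i^\beta$ that leaves $C^\gamma$ underivable. One exists by $\lor E$. If it is a derivable $\Diamond B^\beta$, add a declaration $\beta x$ with $x$ new, and the assumption $B^x$. By $\Diamond E$, the p-formula $C^\gamma$ is still underivable. Finally take unions, and let $\Phi$ be the set of derivable p-formulas. It is deductively closed by cut, and it contains no $\bot^\alpha$ by $\bot_i$.
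\end{proof}

\begin{theorem}[soundness and completeness]\label{thm:compl}
A judgement $\Gamma\vdash_\Delta A^\alpha$ is derivable in $\N_{\Sy_T}$ (respectively, in $\N^i_{\Sy_T}$) iff $A^*(\alpha)$ follows from
\[
T\cup\Delta^R\cup\{B^*(\beta):B^\beta\in\Gamma\}
\]
in classical (respectively, intuitionistic) first-order logic with equality.
\end{theorem}
\begin{proof}
An atom that follows classically from $T\cup\Delta^R$ also follows intuitionistically. Indeed, the intuitionistically derivable atoms define a classical term model of $T\cup\Delta^R$. Hence every side condition translates to a derivable atom, and every rule to a derived first-order rule. This proves soundness.

For completeness, associate a structure with each saturated pair $(\Delta,\Phi)$. Its elements are all the terms over $\Delta$. It interprets $R$ by $\acc_\Delta$, equality by the congruence $\approx_\Delta$, and the predicate of $p$ by $\{\beta:p^\beta\in\Phi\}$. It satisfies $\Delta^R$. It also satisfies $T$: if the premisses of an instance of a clause follow from $T\cup\Delta^R$, so does its conclusion.

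In the intuitionistic case, these structures, with the pairs ordered by inclusion, form a first-order Kripke model that forces $T$. We claim that, for $\beta\in P_\Delta$,
\[
(\Delta,\Phi)\Vdash B^*(\beta)\iff B^\beta\in\Phi.
\]
Use induction on $B$, noting that $P_\Delta$ is closed under $\acc_\Delta$. The cases of atoms, $\bot$, $\land$, $\lor$ and $\Diamond$ follow from saturation and the rules. For $\to$ and $\Box$, the direction from right to left follows from the elimination rules, applied in each larger pair. If $(B_1\to B_2)^\beta\notin\Phi$, then $\Phi,B_1^\beta\nvdash_\Delta B_2^\beta$. If $\Box B_1^\beta\notin\Phi$, then $\Phi\nvdash_{\Delta\cup\{\beta x\}}B_1^x$ for a new $x$. In both cases Lemma~\ref{lem:sat} gives a larger pair at which the forcing condition fails.

In the classical case, the same equivalence holds for truth in the single structure of $(\Delta,\Phi)$, taken modulo $\approx_\Delta$. Only the last two steps change. By Lemma~\ref{lem:K}, $\Phi$ contains $(B_1\lor(B_1\to B_2))^\beta$ and $(\Box B_1\lor\Diamond\neg B_1)^\beta$. So saturation supplies the counterexamples inside the same structure.

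In either case, apply Lemma~\ref{lem:sat} to an underivable judgement and interpret each token by itself. This gives the required countermodel.
\end{proof}

\begin{corollary}\label{cor:compl}
$\Th(\Sy_T)$ is the set of formulas that are true at $\rt$, under every valuation, in every model of $T$.
\end{corollary}

\section{Normalization}\label{sec:norm}

Throughout this section the system is a Horn system $\Sy_T$.

\subsection{Proof terms}
We write derivations as terms, extending the notation of~\cite{And03,DN03}. Ordinary assumptions are named by variables $u$, and assumptions discharged by $\bot_c$ by variables $k$.
\begin{align*}
M,N&::=u\mid\lambda u.M\mid\langle M,N\rangle\mid\iota_iM\mid\Lambda x.M\mid\langle\beta,M\rangle\mid Me\mid\mu k.M\mid kM\\
e&::=N\mid\pi_i\mid[u_1.N_1,u_2.N_2]\mid\beta\mid[xu.N]
\end{align*}
The five constructors after $u$ denote ${\to}I$, $\land I$, $\lor I$, $\Box I$ with fresh token $x$, and $\Diamond I$ with premiss at $\beta$. The term $Me$ denotes an elimination with main premiss $M$. The five forms of $e$ denote ${\to}E$, $\land E$, $\lor E$, $\Box E$ with conclusion at $\beta$, and $\Diamond E$. Terms are taken up to renaming of bound variables and tokens. The last two constructors are typed by
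\[
\frac{\Gamma,k:\neg A^\alpha\vdash_\Delta M:\bot^\beta}{\Gamma\vdash_\Delta\mu k.M:A^\alpha}
\qquad
\frac{\Gamma,k:\neg A^\alpha\vdash_\Delta M:A^\alpha}{\Gamma,k:\neg A^\alpha\vdash_\Delta kM:\bot^\beta}
\]
The second rule is ${\to}E$ followed by $\bot_i$. Any other use of an assumption $k$ is written $\lambda u.ku$. The rule $\bot_i$ is a vacuous $\mu$. Thus every derivation has a term, and intuitionistic derivations correspond to terms without subterms $kM$.

\subsection{Contractions}
The \emph{proper contractions} are
\begin{gather*}
(\lambda u.M)N\rhd M[N/u],\qquad
\langle M_1,M_2\rangle\pi_i\rhd M_i,\qquad
(\iota_iM)[u_1.N_1,u_2.N_2]\rhd N_i[M/u_i],\\
(\Lambda x.M)\beta\rhd M[\beta/x],\qquad
\langle\beta,M\rangle[xu.N]\rhd N[\beta/x][M/u].
\end{gather*}
Let $c$ range over $[u_1.N_1,u_2.N_2]$ and $[xu.N]$. Let $c\cdot e$ be $[u_1.N_1e,u_2.N_2e]$ or $[xu.Ne]$, respectively. Let $M[k\Leftarrow e]$ be obtained by recursively replacing each subterm $kN$ by $k(Ne)$. The \emph{commutative} and \emph{classical contractions} are
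\[
(Mc)e\rhd M(c\cdot e),\qquad(\mu k.M)e\rhd\mu k.M[k\Leftarrow e].
\]
We write $M\succ N$ if $N$ results from one contraction anywhere in $M$, and $\succ^*$ for the reflexive and transitive closure. A term is \emph{normal} if no contraction applies. Reducts of intuitionistic terms are intuitionistic.

\begin{lemma}[subject reduction]\label{lem:sr}
If $\Gamma\vdash_\Delta M:A^\alpha$ and $M\succ N$, then $\Gamma\vdash_\Delta N:A^\alpha$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:subst}, a term keeps its type in a larger scope. So substituting a term for a variable of the same type preserves typing, also under token binders. This covers the propositional proper contractions.

In a modal proper contraction, the body is typed in a scope $\Delta\cup\{\gamma x\}$, and the side condition gives $\gamma\acc_\Delta\beta$, since $\acc_\Delta$ is invariant under $\approx_\Delta$. Lemma~\ref{lem:subst} therefore applies to $[\beta/x]$. This substitution changes neither the other assumptions nor the conclusion of $\Diamond E$.

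In the last two contractions, $e$ turns terms of some type $B^\beta$ into terms of some type $C^\gamma$. It does so in every larger scope and context as well. This types $M(c\cdot e)$. It also types $M[k\Leftarrow e]$ with $k:\neg C^\gamma$, because $k(Ne)$ can be given the type $\bot$ at any position.
\end{proof}

\subsection{Strong normalization and confluence}
Delete the positions, the scopes and the four modal constructs from the calculus above. What remains is the typed $\lambda\mu$-calculus for $\bot,\to,\land,\lor$, with three proper contractions, the commutative contraction for $\lor$, and the classical contraction. David and Nour~\cite{DN03}, following de Groote~\cite{dG01}, proved that \emph{every typed term of that calculus is strongly normalizing}.

\begin{theorem}[normalization]\label{thm:norm}
In $\N_{\Sy_T}$ and in $\N^i_{\Sy_T}$, every reduction sequence from a typed term is finite, and reduction is confluent on typed terms. Hence every typed term has a unique normal form.
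\end{theorem}
\begin{proof}
\emph{Termination.} Fix a propositional type $o$ and a new variable $z:o$. Define a translation $|\cdot|$ that erases positions, commutes with the non-modal constructs, and has
\begin{gather*}
|\Box A|=o\to|A|,\qquad|\Lambda x.M|=\lambda v.|M|\quad(v\text{ new}),\qquad|\beta|=z,\\
|\Diamond A|=|A|\lor|A|,\qquad|\langle\beta,M\rangle|=\iota_1|M|,\qquad|[xu.N]|=[u.|N|,u.|N|].
\end{gather*}
It preserves typing. Moreover $|M[\beta/x]|=|M|$, and the translation commutes with $[N/u]$, with $[k\Leftarrow e]$ and with $c\cdot e$. So every contraction translates to a contraction. Every subterm of $M$ has at least one copy in $|M|$, so every reduction step translates to at least one step. An infinite reduction sequence would thus contradict the theorem of David and Nour.

\emph{Confluence.} By Newman's lemma it suffices to join two one-step reducts of a term. Disjoint redexes commute. Each of the operations $[N/u]$, $[\beta/x]$ and $[k\Leftarrow e]$ takes a redex and its contractum to a redex and its contractum. Also, a step inside $N$ or $e$ induces finitely many steps in $M[N/u]$, $M[k\Leftarrow e]$ and $c\cdot e$. These facts join the reducts whenever one redex lies within a schematic letter of the other.

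The only remaining overlap is a term $(Mc)e$ in which $Mc$ is itself a redex. Its outer reduct is $M(c\cdot e)$. There are three cases.
\begin{enumerate}
\item $M$ is an introduction, and $Mc\rhd Q$. The variables bound by $c$ are not free in $e$, so $M(c\cdot e)\rhd Qe$, which is the inner reduct.
\item $M=M_0c_0$. The outer reduct contracts to $M_0(c_0\cdot(c\cdot e))$. The inner reduct $(M_0(c_0\cdot c))e$ contracts to $M_0((c_0\cdot c)\cdot e)$. Contracting $(Nc)e$ in each branch of the latter gives the former.
\item $M=\mu k.M_0$. The outer reduct contracts to $\mu k.M_0[k\Leftarrow c\cdot e]$. The inner reduct contracts to $\mu k.M_0[k\Leftarrow c][k\Leftarrow e]$. Contracting $(Nc)e$ under each occurrence of $k$ in the latter gives the former.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
The termination argument also applies to the six intuitionistic systems of~\cite{MMZ21} with their original contractions. Erase in addition the existence assumptions and the inferences from $\bot^\beta$ to $\bot^\alpha$. Prefix replacement then leaves the translation unchanged, and each contraction becomes at least one step. So those systems are strongly normalizing as they stand.
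\end{remark}

\subsection{Consequences of normalization}

\begin{theorem}[subformula property]\label{thm:sub}
Let $\Pi$ derive $\Gamma\vdash_\Delta M:A^\alpha$, with $M$ normal. Let $X$ consist of $\bot$ and of the subformulas of $A$ and of the formulas $B$ such that some $u:B^\beta$ or $k:\neg B^\beta$ is in $\Gamma$. Then every judgement of $\Pi$ concludes a formula of $X$, and every assumption in $\Pi$ has the form $u:B^\beta$ or $k:\neg B^\beta$ with $B\in X$.
\end{theorem}
\begin{proof}
Use induction on $M$. If $M$ is an introduction, $\mu k.N$ or $kN$, the set associated with each premiss is contained in $X$, and the induction hypothesis applies.

Otherwise $M$ is a variable, or $M=He_1\cdots e_n$ with $n\ge1$ and $H$ not an elimination. The term $H$ is neither an introduction nor a $\mu$-abstraction, since $He_1$ would then be a redex. It is not $kN$, since no $e$ applies to the type $\bot$. So $H$ is a variable $u:B^\beta$ of $\Gamma$. By normality, only $e_n$ can have the form $c$. Hence the main premisses of all $n$ eliminations are subformulas of $B$. Each minor premiss concludes $A$ or a subformula of $B$, and its additional assumptions are subformulas of $B$. The induction hypothesis applies to these premisses.
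\end{proof}

This gives a syntactic proof of consistency directly for the classical calculi. In a normal derivation of $\bot^\alpha$ without assumptions, every judgement would conclude $\bot$. No variable $u$ could then be bound, yet every term contains such a variable.

\section{The range of the method}\label{sec:range}

Now let $\Sy$ be an arbitrary position system, with its classical calculus. The idea is to read a Horn formula off each derivation. Fresh positions are quantified universally, and all other positions existentially. The calculus itself supplies the existential witnesses in the canonical frame.

\subsection{From derivations to Horn formulas}
A set of p-formulas over $P_\Delta$ is \emph{$\Delta$-consistent} if no finite subset derives $\bot$ in the scope $\Delta$. By $\bot_i$, the position of $\bot$ does not matter. A \emph{$\Delta$-theory} is a maximal $\Delta$-consistent set. By Zorn's lemma, every $\Delta$-consistent set extends to one. For a $\Delta$-theory $\Phi$, put $\Phi(\alpha)=\{A:A^\alpha\in\Phi\}$.

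\begin{lemma}[extension]\label{lem:ext}
Let $\Phi$ be a $\Delta$-theory and $\alpha,\beta\in P_\Delta$.
\begin{enumerate}
\item $\Phi(\alpha)$ is a point of $\F_{\lo K}$. If $\alpha\acc_\Delta\beta$, then $\Phi(\alpha)R\,\Phi(\beta)$. If $\alpha\approx_\Delta\beta$, then $\Phi(\alpha)=\Phi(\beta)$.
\item Let $(\Delta',\xi)$ be an opening of $\alpha$, and let $\Phi(\alpha)Rw$ in $\F_{\lo K}$. There is a $\Delta'$-theory $\Phi'$ with $\Phi'(\xi)=w$ and $\Phi'(\gamma)=\Phi(\gamma)$ for all $\gamma\in P_\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By cut and maximality, $\Phi$ is deductively closed. If $A^\alpha\notin\Phi$, then $\Phi\cup\{A^\alpha\}$ derives $\bot^\alpha$, so $\neg A^\alpha\in\Phi$. With Lemma~\ref{lem:K}, this shows that $\Phi(\alpha)$ is maximal \lo{K}-consistent. The other claims follow from $\Box E$ and from the identification of judgements.

(2) Suppose that $\Phi\cup\{B^\xi:B\in w\}$ is not $\Delta'$-consistent. As $w$ is closed under conjunction, we have $\Gamma\vdash_{\Delta'}\neg B^\xi$ for some finite $\Gamma\subseteq\Phi$ and some $B\in w$. The positions of $\Gamma$ are in $P_\Delta$, so $\Box I$ gives $\Gamma\vdash_\Delta\Box\neg B^\alpha$. Then $\neg B\in w$, a contradiction. So the set extends to a $\Delta'$-theory $\Phi'$. The inclusions $w\subseteq\Phi'(\xi)$ and $\Phi(\gamma)\subseteq\Phi'(\gamma)$ are equalities, since all these sets are maximal \lo{K}-consistent.
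\end{proof}

Take a first-order variable $z_\beta$ for each position $\beta$.

\begin{lemma}[extraction]\label{lem:extr}
Let $\Pi$ be a derivation of $\Gamma\vdash_\Delta A^\alpha$. There is a Horn formula $h_\Pi$ in the language $\{R,=\}$, whose free variables correspond to positions of this judgement, with the following properties.
\begin{enumerate}
\item Let an assignment $s$ into a Kripke model satisfy $h_\Pi$. If $B$ is true at $s(z_\beta)$ for every $B^\beta\in\Gamma$, then $A$ is true at $s(z_\alpha)$.
\item For every $\Delta$-theory $\Phi$, the assignment $z_\beta\mapsto\Phi(\beta)$ satisfies $h_\Pi$ in $\F_{\lo K}$.
\item If $\Sy$ is a Horn system, $L$ is a normal logic and $\Phi(\rt)\in\F_L$, that assignment satisfies $h_\Pi$ in $\F_L$.
\end{enumerate}
If $\Sy$ is plain, $h_\Pi$ contains no equations.
\end{lemma}
\begin{proof}
Write $\Pi$ so that every rule instance has literally its stated form. For this, insert an explicit one-premiss \emph{conversion} step wherever a position $\beta$ is replaced by a different, equivalent position $\beta'$. Plain systems need no conversions.

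Define $h_\Pi$ by recursion. For an axiom it is $\top$. Otherwise let $\Pi_1,\dots,\Pi_n$ derive the premisses of the last step, and put
\[
h_\Pi=\exists\bar z\,(a\land h_1\land\dots\land h_n),
\]
where:
\begin{itemize}
\item[--] $\bar z$ lists the variables of those positions in $P_\Delta$ that occur in a premiss but not in the concluding judgement;
\item[--] $a$ is $z_\gamma Rz_\beta$ for a rule with side condition $\gamma\acc_\Delta\beta$, is $z_\beta=z_{\beta'}$ for a conversion, and is $\top$ otherwise;
\item[--] $h_j$ is $\forall z_\xi\,(z_\gamma Rz_\xi\to h_{\Pi_j})$ if the $j$-th premiss uses an opening $(\Delta',\xi)$ of $\gamma$, and is $h_{\Pi_j}$ otherwise.
\end{itemize}
This is a Horn formula with the stated free variables. We prove (1)--(3) by induction on $\Pi$.

(1) Change $s$ on $\bar z$ so that it satisfies $a\land h_1\land\dots\land h_n$. This does not affect the concluding judgement. The propositional rules and the rules for $\bot$ preserve truth. The rules $\Box E$ and $\Diamond I$ and the conversions preserve truth because $a$ holds. For $\Box I$, apply the induction hypothesis with $z_\xi$ sent to an arbitrary successor of $s(z_\gamma)$. For $\Diamond E$, send $z_\xi$ to a successor of $s(z_\gamma)$ that witnesses the main premiss. In both cases $\xi\notin P_\Delta$, so the values of the other positions do not change.

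(2) Give each variable $z_\beta$ of $\bar z$ the value $\Phi(\beta)$. Then $a$ holds by Lemma~\ref{lem:ext}(1). For a premiss without an opening, use the induction hypothesis with $\Phi$. For a premiss with an opening of $\gamma$, let $w$ be any successor of $\Phi(\gamma)$. Use the induction hypothesis with the theory $\Phi'$ of Lemma~\ref{lem:ext}(2). It gives $z_\xi$ the value $w$ and keeps the other values.

(3) In a Horn system, each position is reached from $\rt$ by steps of $\acc_\Delta$ and $\approx_\Delta$. As $\F_L$ is a generated subframe, Lemma~\ref{lem:ext}(1) gives $\Phi(\beta)\in\F_L$ for all $\beta\in P_\Delta$. Also $\Phi'(\rt)=\Phi(\rt)$. So all the witnesses chosen in (2) lie in $\F_L$, and the same induction works there.
\end{proof}

\subsection{The characterization}

\begin{theorem}[range]\label{thm:range}
For a consistent normal logic $L$, the following are equivalent.
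\begin{enumerate}
\item[(a)] $L$ has a position system.
\item[(b)] $L$ has a Horn system, to which Theorems~\ref{thm:compl}, \ref{thm:norm} and~\ref{thm:sub} therefore apply.
\item[(c)] $L$ is Horn-determined.
\item[(d)] Every reduced power of $\F_L$ is an $L$-frame.
\item[(e)] $L$ is determined by a class of frames closed under reduced products.
\end{enumerate}
Conditions (a)--(c) remain equivalent to one another if the systems are required to be plain and the Horn sentences to contain no equations. If $\lo D\subseteq L$, then ``reduced'' may be replaced by ``direct'' in (d) and (e).
\end{theorem}
\begin{proof}
(c)$\Rightarrow$(b). Skolemize the Horn sentences to get $T$. The constant $\rt$ does not occur in $T$, so it can denote any point. By Corollary~\ref{cor:compl}, $\Th(\Sy_T)=L$.

(b)$\Rightarrow$(a) is trivial.

(a)$\Rightarrow$(b). Let $L=\Th(\Sy)$. For each $A\in L$, choose a derivation of $\vdash_\varnothing A^{\rt}$, and let $h_A(z)$ be its Horn formula, where $z=z_{\rt}$. By Lemma~\ref{lem:extr}(1),
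\begin{equation}\label{eq:valid}
\text{$A$ is true, under every valuation, at every point of a frame that satisfies $h_A(z)$.}
\end{equation}
For $u\in\F_L$, the set $\{B^{\rt}:B\in u\}$ is $\varnothing$-consistent. Otherwise the negation of a conjunction of members of $u$ would lie in $\Th(\Sy)=L$. Hence
\begin{equation}\label{eq:root}
\text{every $u\in\F_L$ equals $\Phi(\rt)$ for some $\varnothing$-theory $\Phi$.}
\end{equation}
Let $T$ be the Skolemization of $\{h_A(\rt):A\in L\}$. By~\eqref{eq:valid} and Corollary~\ref{cor:compl}, $L\subseteq\Th(\Sy_T)$. If $B\notin L$, choose $u\in\F_L$ with $B\notin u$. By~\eqref{eq:root} and Lemma~\ref{lem:extr}(2), the frame $\F_{\lo K}$, with $\rt$ denoting $u$, expands to a model of $T$. The canonical valuation refutes $B$ at $u$. So $B\notin\Th(\Sy_T)$.

(b)$\Rightarrow$(c),(d). Define the formulas $h_A$ as above, now from a Horn system for $L$, and put $H=\{\forall z\,h_A(z):A\in L\}$. By~\eqref{eq:valid}, every model of $H$ is an $L$-frame. By~\eqref{eq:root} and Lemma~\ref{lem:extr}(3), $\F_L$ is a model of $H$. Since $\F_L$ refutes every formula outside $L$, this proves (c). The reduced powers of $\F_L$ also satisfy $H$, which proves (d).

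In the steps so far, plain systems give formulas without equations, and sentences without equations give plain systems. This proves the claim about plain systems.

(d)$\Rightarrow$(e). Take the frames isomorphic to reduced powers of $\F_L$.

(e)$\Rightarrow$(c). Let $\mathcal C$ be the class; we may assume it closed under isomorphism. Write $G\equiv_nG'$ if $G$ and $G'$ satisfy the same sentences of quantifier rank at most $n$. This relation has finitely many classes, each definable. So some sentence $\sigma_n$ defines the frames that are $\equiv_n$ to a member of $\mathcal C$. Reduced products preserve $\equiv_n$, as one sees by playing the Ehrenfeucht--Fra\"iss\'e game in each coordinate. Hence $\sigma_n$ is preserved under reduced products. By the Keisler--Galvin theorem it is equivalent to a Horn sentence.

All members of $\mathcal C$ satisfy all $\sigma_n$. Conversely, let $G$ satisfy all $\sigma_n$, and choose $G_n\in\mathcal C$ with $G_n\equiv_nG$. A non-principal ultraproduct of the $G_n$ lies in $\mathcal C$ and is elementarily equivalent to $G$. By the Keisler--Shelah theorem, some ultrapower of $G$ lies in $\mathcal C$. A refuting valuation on $G$ lifts to this ultrapower, so $G$ is an $L$-frame. Thus the models of the $\sigma_n$ determine $L$.

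Finally let $\lo D\subseteq L$. Condition (d) implies its direct version, which implies the direct version of (e). Suppose that $\mathcal C$ determines $L$ and is closed under direct products. Its frames are serial, so the quotient map from a direct product of them onto a reduced product is a p-morphism. Indeed, if $f(i)Rg(i)$ on a set in the filter, we can replace $g(i)$ by a successor of $f(i)$ outside that set. So the reduced products of members of $\mathcal C$ are $L$-frames, and they form a class as in (e).
\end{proof}

\begin{corollary}\label{cor:prod}
If $L$ has a position system, then $\F_L$ is an $L$-frame, and so is every reduced product of finite $L$-frames. If the system is plain, the two-element frame with the universal relation is an $L$-frame.
\end{corollary}
\begin{proof}
All the rules are sound when every position denotes one reflexive point, so $L$ is consistent. Condition (d) gives the first claim.

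Given a finite $L$-frame, take a valuation that gives each point its own proposition symbol. Sending a point to the set of formulas true there is an isomorphism onto a generated subframe of $\F_L$. So a reduced product of finite $L$-frames is isomorphic to a generated subframe of a reduced power of $\F_L$, and (d) applies again. Lastly, a universal relation satisfies every Horn sentence without equations.
\end{proof}

In particular \lo{GL}, which is not valid in its canonical frame, has no position system.

\begin{remark}
Without seriality, closure under direct products is not enough. Let $G$ have the points $r,a,b,c,c'$ and the edges $ra$, $rb$, $aa$, $bc$, $bc'$. Let $L$ be the logic of its direct powers. Put
\[
B=\Diamond\top\land\Box\Box\bot,\qquad C=\Box p_1\lor\Box(p_1\to p_2)\lor\Box(p_1\land p_2\to p_3).
\]
The formula $C$ can be refuted exactly at the points with at least three successors. In $G^I$, a successor of $f$ that satisfies $B$ takes values in $\{a,b\}$ and takes the value $b$ somewhere. Changing all but one of its $b$'s to $a$ gives another such successor of $f$, which has exactly two successors. So $\Diamond B\to\Diamond(B\land C)\in L$.

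Now reduce $G^\omega$ by the cofinite filter. The constant $r$ has successors satisfying $B$. Each of them has infinitely many successors, and these successor sets are pairwise disjoint. So one valuation refutes $C$ at all of them. By Corollary~\ref{cor:prod}, $L$ has no position system.
\end{remark}

\section{The extensions of \lo{S4}}\label{sec:S4}

In this section frames are preorders, written with $\le$. A \emph{cluster} is a class of mutually related points, and the \emph{skeleton} of a frame is its poset of clusters. Let $\ftwo$ be the two-element chain, $\fV$ the poset with a root and two leaves, and $\fC$ the two-element cluster.

Each logic in the following table is determined by the finite rooted preorders shown~\cite{CZ97}.
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
\textbf{logic}&\textbf{axioms over \lo{S4}}&\textbf{finite rooted frames}\\\hline
\lo{S4}&none&all\\
\lo{S4.1}&\textbf{M}: $\Box\Diamond p\to\Diamond\Box p$&maximal clusters are singletons\\
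\lo{S4.2}&\textbf{G}: $\Diamond\Box p\to\Box\Diamond p$&one maximal cluster\\
\lo{S4.2.1}&\textbf{G}, \textbf{M}&one maximal cluster, a singleton\\
\lo{S5}&\textbf{5}: $\Diamond\Box p\to\Box p$&one cluster\\
\lo{Triv}&\textbf{5}, \textbf{M}&one point\\\hline
\end{tabular}
\end{center}

The first lemma states three known splittings (see~\cite{Rau80}). We include the short argument.

\begin{lemma}\label{lem:split}
Let $L\supseteq\lo{S4}$ be normal. If $\mathbf 5\notin L$, then $\ftwo$ is an $L$-frame. If $\mathbf G\notin L$, then $\fV$ is an $L$-frame. If $\mathbf M\notin L$, then $\fC$ is an $L$-frame.
\end{lemma}
\begin{proof}
Take the submodel of the canonical model generated by a point that refutes the axiom. For \textbf{5}, send the points satisfying $\Box p\lor\Box\neg\Box p$ to the top of $\ftwo$, and the others to the bottom. For \textbf{G}, send the points satisfying $\Box\Diamond p$ to one leaf of $\fV$, those satisfying $\Box\neg\Box\Diamond p$ to the other leaf, and the rest to the root. For \textbf{M}, map onto $\fC$ according to the truth value of $p$. Each map is a surjective p-morphism whose fibres are defined by formulas. Since $L$ is closed under substitution, the image validates $L$.
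\end{proof}

Item (1) of the next lemma and the first case of item (3) follow the pattern of the ``buttons and switches'' argument of Hamkins and L\"owe~\cite{HL08}. The other parts use infinite powers.

\begin{lemma}\label{lem:powers}
Let $L\supseteq\lo{S4}$, and suppose that every direct product of finite $L$-frames is an $L$-frame.
\begin{enumerate}
\item If $\ftwo$ is an $L$-frame, so is every finite poset with a least and a greatest element.
\item If $\fV$ is an $L$-frame, so is every finite rooted poset.
\item Let $Q$ be a finite rooted preorder whose skeleton is an $L$-frame. If $\fC$ is an $L$-frame, or if the maximal clusters of $Q$ are singletons, then $Q$ is an $L$-frame.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $G$ be the poset and $r$ its least element. View $\ftwo^G$ as the power set of $G$. Send $X$ to $\max(X\cup\{r\})$ if $X$ is a chain, and to the greatest element otherwise. This map is monotone and onto. For the back condition at a chain $X$, add the desired element to $X$. At other sets the condition is trivial.

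For (2) and (3), fix a non-principal ultrafilter $U$ on $\omega$. For a finite poset $G$ and $f\in G^\omega$, let $\lim f$ be the value that $f$ takes on a set in $U$. The map $\lim$ is monotone. Put
\[
N(f)=\{i:f(i)\text{ is not maximal in }G\}.
\]

(2) Fix $m\ge2$. Let $G$ be a finite tree with more than one point, in which every non-leaf has at least two children. Let $G^+$ result from giving each leaf $m$ new children. We show that $G^+$ is a p-morphic image of $G^\omega$.

Call two sequences equivalent if they differ in finitely many places. There is a colouring of the equivalence classes with $m$ colours such that
\begin{equation}\label{eq:colour}
\text{if $N(f)$ is infinite, every colour is taken by some $g\ge f$ with $N(g)=\varnothing$.}
\end{equation}
This is Bernstein's construction. There are $2^{\aleph_0}$ such sequences $f$, and each lies below $2^{\aleph_0}$ pairwise inequivalent sequences of leaves. List the sequences $f$ in order type $2^{\aleph_0}$. For each in turn, give the $m$ colours to $m$ such classes that are still uncoloured. Colour the remaining classes arbitrarily.

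If $N(f)$ is infinite, put $\pi(f)=\lim f$. If $N(f)$ is finite, then $\lim f$ is a leaf of $G$; let $\pi(f)$ be its $j$-th child, where $j$ is the colour of $f$.

The map $\pi$ is monotone. Indeed, let $f\le g$. If $N(f)$ is finite, then $f$ and $g$ are equivalent and $\pi(f)=\pi(g)$. Otherwise $\pi(f)=\lim f\le\lim g\le\pi(g)$.

The back condition is trivial when $N(f)$ is finite. Let $N(f)$ be infinite, and let $t\ge\lim f$ in $G$. Choose an infinite $Z\subseteq N(f)$ with $Z\notin U$. Obtain $f'$ by raising to $t$ every coordinate outside $Z$ at which $f$ has the value $\lim f$. Then $f'\ge f$, $Z\subseteq N(f')$ and $\pi(f')=t$. If $t$ is a leaf of $G$, every $g\ge f'$ has limit $t$. So by~\eqref{eq:colour} every child of $t$ is also reached. Finally, the constant root sequence is sent to the root, so $\pi$ is onto.

Thus $G^+$ is an $L$-frame whenever $G$ is. Start from $\fV$, iterate, and pass to the subframe generated by a child of the root. This shows that the full $m$-ary tree of each finite depth is an $L$-frame.

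A finite rooted poset is a p-morphic image of such a tree when $m$ and the depth are large enough. Label the root of the tree by the root of the poset. Label the children of a node with label $t$ by all the points strictly above $t$, with repetitions, or by $t$ itself if $t$ is maximal.

(3) Let $G$ be the skeleton of $Q$. Choose $m=2^n\ge|Q|$, and a surjection $e_t:\mathbb Z_m\to t$ for each cluster $t$. If $\fC$ is an $L$-frame, identify the points of $\fC^n$ with $\mathbb Z_m$. Then $(t,j)\mapsto e_t(j)$ is a p-morphism from $G\times\fC^n$ onto $Q$.

Now suppose that the maximal clusters are singletons. For $X\subseteq\omega$, let $X_0$ be a chosen representative of its class modulo finite differences, and put
\[
d(X)=|X\setminus X_0|-|X_0\setminus X|\pmod m.
\]
Removing an element from $X$ lowers $d(X)$ by $1$. Define $\pi:G^\omega\to Q$ by $\pi(f)=e_{\lim f}(d(N(f)))$. This map is monotone.

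For the back condition, take a point in a cluster $t\ge\lim f$. First raise to $t$ all the coordinates at which $f$ has the value $\lim f$. If $t$ is maximal, it is a singleton and we are done. Otherwise infinitely many coordinates now have the non-maximal value $t$. Raising a suitable finite number of them to maximal elements gives $d$ any desired value, and does not change the limit. The constant root sequence is sent into the root cluster, so $\pi$ is onto.
\end{proof}

\begin{theorem}[classification]\label{thm:S4}
A consistent normal extension of \lo{S4} has a position system iff it is one of
\[
\lo{S4},\quad\lo{S4.1},\quad\lo{S4.2},\quad\lo{S4.2.1},\quad\lo{S5},\quad\lo{Triv}.
\]
It has a plain position system iff it is \lo{S4}, \lo{S4.2} or \lo{S5}.
\end{theorem}
\begin{proof}
Each of the six logics is determined by the preorders that satisfy the conditions corresponding to its axioms~\cite{CZ97}:
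\begin{align*}
\mathbf 5:&\quad\forall vw\,(vRw\to wRv),\\
\mathbf G:&\quad\forall vww'\,(vRw\land vRw'\to\exists z\,(wRz\land w'Rz)),\\
\mathbf M:&\quad\forall v\exists w\,(vRw\land\forall z\,(wRz\to z=w)).
\end{align*}
These are Horn conditions, and only the last contains an equation. So Theorem~\ref{thm:range} provides all the required systems.

Conversely, let $L\supseteq\lo{S4}$ have a position system. By Corollary~\ref{cor:prod}, Lemma~\ref{lem:powers} applies. Let $L_0$ be the extension of \lo{S4} by those of \textbf{5}, \textbf{G}, \textbf{M} that belong to $L$. Then $L_0\subseteq L$. Since $\mathbf G\in\lo{S5}$, the logic $L_0$ is one of the six.

Let $Q$ be a finite rooted $L_0$-frame. Its skeleton is an $L$-frame, by the following cases.
\begin{itemize}
\item[--] If $\mathbf 5\in L$, the skeleton is one reflexive point, which is the empty product.
\item[--] If $\mathbf 5\notin L$ and $\mathbf G\in L$, use Lemmas~\ref{lem:split} and~\ref{lem:powers}(1).
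\item[--] If $\mathbf G\notin L$, use Lemmas~\ref{lem:split} and~\ref{lem:powers}(2).
\end{itemize}
If $\mathbf M\in L$, the maximal clusters of $Q$ are singletons. If $\mathbf M\notin L$, then $\fC$ is an $L$-frame. In both cases $Q$ is an $L$-frame by Lemma~\ref{lem:powers}(3). As $L_0$ is determined by its finite rooted frames, $L\subseteq L_0$.

If the system is plain, $\fC$ is an $L$-frame by Corollary~\ref{cor:prod}. Then $\mathbf M\notin L$, which leaves \lo{S4}, \lo{S4.2} and \lo{S5}.
\end{proof}

The three logics with a plain system are those treated in~\cite{MMZ21,MMZ24,GMZ23}. By Theorem~\ref{thm:range}, the classification also has a purely semantic form: these six are the only consistent extensions of \lo{S4} determined by a class of frames closed under direct products.

\section{Discussion and future work}

\subsection{Comparison with labelled systems}
Horn systems are close to the labelled systems of~\cite{BMV97}. A declaration $\alpha x$ plays the role of a relational assumption. The constraint holds exactly when a relational derivation from such assumptions exists, and the use of Skolem terms as labels comes from that work. The reduction theory rests on~\cite{DN03}; for first-order classical natural deduction, confluence of reductions of this kind is due to Andou~\cite{And03}.

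Theorem~\ref{thm:range} adds the converse. A logic obtained from the four modal rules by any side condition allowed in Definition~\ref{def:system} is already obtained by a Horn side condition. In particular, a logic with a complete position system always has a strongly normalizing one. The theorem also separates the format from Simpson's~\cite{Sim94}. The frame condition of \lo{S4.3} is geometric, so it can be expressed there by a branching relational rule. By Theorem~\ref{thm:S4}, no structure on positions can replace that rule.

\subsection{Future work}
The characterization does not address effectiveness. For a fixed finite $T$ with no function symbols besides $\rt$, the constraint can be computed in polynomial time by closing $\Delta^R$ under the clauses. It is also explicit in the examples of Section~\ref{sec:systems}. For a general recursively enumerable $T$, we obtain only a recursively enumerable constraint. It would be useful to know which Horn-determined logics have a Horn system with decidable side conditions.

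Theorem~\ref{thm:range} concerns classical logics. Theorem~\ref{thm:compl} identifies the intuitionistic logic of every Horn system, but the proof of Lemma~\ref{lem:ext} uses classical negation. We do not know whether arbitrary position systems yield further intuitionistic modal logics.

\end{document}
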